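\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\rev}{\operatorname{rev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Single hypergraphs at and above the minimum positive uniform Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform Tur\'an density, Palette, Lagrangian, Jump}

\begin{abstract}
For $1\le j\le k-2$, let $\pi_j(F)$ be the Tur\'an density of a $k$-graph $F$ in hosts that are uniformly dense with respect to $j$-graphs, and put $N=\binom{k}{j+1}$. Every positive value of $\pi_j$ is at least $N^{-N}$. Lin, Wang and Zhou showed that a single $k$-graph attains this bound when $j=k-2$, and Lamaison did so for $j=1$.

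In this paper, we show that a single $k$-graph attains $N^{-N}$ for all $k$ and $j$. More generally, a single $k$-graph attains the Lagrangian of any nontrivial palette with a certain closure property. We deduce that, for large $k$ and every $j$, the densities of single $k$-graphs are dense in $[N^{-N},1-1/N]$. Results of this kind were known for forbidden families. In particular, for large $k$ the function $\pi_{k-2}$ does not jump after $k^{-k}$, which answers a question of Lin, Wang and Zhou for these $k$. We also disprove, for every $k\ge3$, their conjectured sufficient condition for $\pi_{k-2}(F)=k^{-k}$.
\end{abstract}

\maketitle

\section{Introduction}
We write $[n]=\{1,\dots,n\}$. For a set $V$, the family of its $k$-subsets is $\binom Vk$ and the set of its $k$-tuples is $V^k$. A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and an edge set $E(H)\subseteq\binom{V(H)}k$; isolated vertices are allowed. It is \emph{ordered} if $V(H)$ carries a linear order, and then $\rev(H)$ is the same $k$-graph with the opposite order. Sets of integers have their natural order, and $A<B$ means that every element of $A$ precedes every element of $B$.

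\subsection{Tur\'an problems in hypergraphs}
The Tur\'an density of a family of $k$-graphs is the limit of the largest edge density of an $n$-vertex $k$-graph containing none of its members. By a theorem of Erd\H os~\cite{Er}, it is either $0$ or at least $k!/k^k$. Above this gap the possible values are hard to describe when $k\ge3$. Frankl and R\"odl~\cite{FR} showed that they are not well-ordered, and Liu and Pikhurko~\cite{LP} that they contain an interval if infinite families are allowed. Li, Liu and Mubayi (see~\cite[Section 1]{LL1}) proved that they fill $[k!/k^k,1]$ for large $k$. Much less is known when only one $k$-graph is forbidden.

\subsection{Tur\'an problems in uniformly dense hypergraphs}
Erd\H os and S\'os~\cite{ES} proposed to consider hosts whose edges are evenly spread. Reiher, R\"odl and Schacht~\cite{RRS1} extended their notion to the following hierarchy. For a $j$-graph $G$, let $\mathcal K_k(G)$ be the family of $k$-sets all of whose $j$-subsets are edges of $G$.

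\begin{definition}[uniform Tur\'an density]\label{def:dense}
An $n$-vertex $k$-graph $H$ is \emph{$(d,\mu,j)$-dense} if
\[
|\mathcal K_k(G)\cap E(H)|\ge d|\mathcal K_k(G)|-\mu n^k
\]
for every $j$-graph $G$ on $V(H)$. For a $k$-graph $F$, let $\pi_j(F)$ be the supremum of those $d\in[0,1]$ such that, for each $\mu>0$, there are arbitrarily large $F$-free $(d,\mu,j)$-dense $k$-graphs.
\end{definition}

From now on $1\le j\le k-2$ and $N=\binom k{j+1}$. Fix an enumeration $I_1,\dots,I_N$ of $\binom{[k]}{j+1}$, with $I_i=[k]\setminus\{i\}$ if $j=k-2$. The \emph{$i$th face} of an ordered $k$-set $e=\{v_1<\dots<v_k\}$ is $e_i=\{v_\ell:\ell\in I_i\}$. An ordering of a $k$-graph is \emph{vanishing} if $e_i=e'_{i'}$ implies $i=i'$ for all edges $e,e'$. The next theorem is due to Reiher, R\"odl and Schacht for $j=k-2$, and to Li and Liu for the other levels.

\begin{theorem}[{\cite[Theorem 6.1]{RRS2}, \cite[Theorem 1.1]{LL2}}]\label{thm:zero}
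If $F$ has a vanishing ordering, then $\pi_j(F)=0$. Otherwise $\pi_j(F)\ge N^{-N}$.
\end{theorem}

Garbe, Kr\'al' and Lamaison~\cite{GKL} found $3$-graphs with $\pi_1(F)=1/27$. Lin, Wang and Zhou extended this to the top level in every uniformity.

\begin{theorem}[{\cite[Theorems 1.12 and 1.13]{LWZ}}]\label{thm:LWZ}
Let $j=k-2$ and suppose that $F$ has no vanishing ordering. Suppose also that, for all $1\le a<b\le k$, its edges can be split into $F^1$ and $F^2$ with a common vanishing ordering, in which each face shared by the two parts is an $a$th face in $F^1$ and a $b$th face in $F^2$. Then $\pi_{k-2}(F)=k^{-k}$. There are infinitely many such $F$.
\end{theorem}

Lamaison~\cite{La2} attained $N^{-N}$ for $j=1$. For $2\le j\le k-3$, Li and Liu~\cite{LL2} announced that a possibly infinite family attains it when $k$ is large. This leaves the following question.

\begin{problem}\label{prob:min}
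Is $N^{-N}$ the density $\pi_j(F)$ of a single $k$-graph, for all $k$ and $j$?
\end{problem}

Lin, Wang and Zhou also considered a relaxation of the second condition of Theorem~\ref{thm:LWZ}, in which a shared face may instead have the same index in both parts. They proved that $\pi_{k-2}(F)\ge3(k+1)^{-k}$ if the relaxed condition fails~\cite[Theorem 7.1]{LWZ}, and conjectured that it suffices in Theorem~\ref{thm:LWZ}~\cite[Conjecture 7.2]{LWZ}. The conjecture would leave no value of $\pi_{k-2}(F)$ in $(k^{-k},3(k+1)^{-k})$. They asked two further questions, the first of which was raised for $k=3$ in~\cite{GKL}.

\begin{problem}[{\cite[Problems 7.3 and 7.4]{LWZ}}]\label{prob:jump}
Do the values $\pi_{k-2}(F)$ avoid $(k^{-k},k^{-k}+\eps)$ for some $\eps>0$? Do they attain or approach $3(k+1)^{-k}$?
\end{problem}

Since then, palette constructions have been shown to determine $\pi_{k-2}$, by Lamaison~\cite{La1} for $k=3$ and by Lin, Sun, Wang and Zhou~\cite{LSWZ} for all $k$. Every palette Lagrangian is the density $\pi_{k-2}$ of a finite \emph{family}~\cite{KPSS,LL1}, and Li and Liu~\cite{LL1} proved that the densities of families are dense in $[k^{-k},1]$ for large $k$. This does not settle Problem~\ref{prob:jump}, because a family can have smaller density than each of its members~\cite{LSWZ}. For a single $k$-graph, the smallest value above $k^{-k}$ that we know of in the literature is $\frac43k^{-k}$~\cite{KKLT,LSWZ}.

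\subsection{Our results}
Our main result concerns single $k$-graphs at every level.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that the following hold for all $1\le j\le k-2$, where $N=\binom k{j+1}$.
\begin{enumerate}
\item[(i)] Infinitely many $k$-graphs $F$ satisfy $\pi_j(F)=N^{-N}$.
\item[(ii)] Infinitely many $k$-graphs $F$ satisfy $\pi_j(F)=\theta N^{-N}$, where $\theta=\frac{27(63+5\sqrt5)}{1922}=1.042\ldots$
\item[(iii)] If $k\ge k_0$, then the values $\pi_j(F)$ of single $k$-graphs are dense in $[N^{-N},1-1/N]$.
\end{enumerate}
\end{theorem}

Part (i) answers Problem~\ref{prob:min}: with Theorem~\ref{thm:zero}, it shows that the minimum positive value of $\pi_j$ is always $N^{-N}$. Since $1<\theta<3/e<3k^k/(k+1)^k$, part (ii) disproves~\cite[Conjecture 7.2]{LWZ} for every $k\ge3$. For $k\ge k_0$, part (iii) answers the first question of Problem~\ref{prob:jump} in the negative and the second in the affirmative.

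All three parts come from an extension of Theorem~\ref{thm:LWZ} to a large class of palettes.

\begin{definition}[palettes]
An \emph{$N$-palette} is a pair $P=(C,T)$, where $C$ is a finite nonempty set of \emph{colors} and $T\subseteq C^N$ is a set of \emph{admissible} tuples. Put $p_T(x)=\sum_{t\in T}x_{t_1}\cdots x_{t_N}$. The \emph{Lagrangian} $\lambda(P)$ is the maximum of $p_T$ over probability vectors on $C$, and $P$ is \emph{minimal} if every maximizing vector is strictly positive. A \emph{$P$-coloring} of an ordered $k$-graph $H$ is a map $\chi:\binom{V(H)}{j+1}\to C$ with $(\chi(e_1),\dots,\chi(e_N))\in T$ for every edge $e$.
\end{definition}

For $R\subseteq C^N$, let $R_i\subseteq C$ denote the projection of $R$ to the $i$th coordinate.

\begin{definition}[selective palettes]\label{def:selective}
A palette $(C,T)$ is \emph{selective} if one can choose an element $\sigma(A)\in A$ from each nonempty $A\subseteq C$ so that
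\[
(\sigma(R_1),\dots,\sigma(R_N))\in T\qquad\text{for every nonempty }R\subseteq T.
\]
\end{definition}

For example, suppose that $C$ is linearly ordered and $T$ is \emph{min-closed}, that is, closed under coordinatewise minima. Then we may take $\sigma=\min$. These notions come from constraint satisfaction: $\sigma$ is a conservative set function in the sense of~\cite{FV,DP}, and min-closed relations go back to~\cite{JC}.

An \emph{$(m,P)$-obstruction} is a $k$-partite $k$-graph on $[m]$ that has no $P$-coloring in the natural order. A $k$-graph on $[m]$ is \emph{sorted} if it is $k$-partite with classes that are intervals.

\begin{theorem}\label{thm:condition}
Let $P$ be a minimal selective $N$-palette with $0<\lambda(P)<1$. There is an integer $m$ such that $(m,P)$-obstructions exist, and $\pi_j(F)=\lambda(P)$ for every $k$-graph $F$ with the following two properties.
\begin{enumerate}
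\item[$(\clubsuit)$] No ordering of $F$ has a $P$-coloring.
\item[$(\spadesuit)$] For any $(m,P)$-obstructions $G$ and $G'$, one can order $F$ and write its edge set as a union of $m$-vertex subgraphs, any two sharing at most one vertex, each of which is order-isomorphic to $G$, to $\rev(G')$, or to a sorted $k$-graph.
\end{enumerate}
If $j=k-2$, then $(\spadesuit)$ may be replaced by the following property.
\begin{enumerate}
\item[$(\spadesuit')$] If a palette $P'$ colors both $G$ and $\rev(G')$ for some $(m,P)$-obstructions $G$ and $G'$, then it colors some ordering of $F$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the sufficient condition of Theorem~\ref{thm:LWZ}. Let $j=k-2$ and let $P$ have the single tuple $(1,\dots,k)$, so that the $P$-colorable orderings are the vanishing ones. If $P'$ colors an obstruction, then it has admissible tuples $t,t'$ with $t_a=t'_b$ for some $a<b$. Coloring the edges of $F^1$ by $t$ and those of $F^2$ by $t'$ verifies $(\spadesuit')$.
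\end{remark}

\begin{theorem}\label{thm:existence}
If $(m,P)$-obstructions exist, then infinitely many $k$-graphs satisfy $(\clubsuit)$ and $(\spadesuit)$.
\end{theorem}

Restricting a palette to the support of a maximizing vector with smallest support gives a minimal palette with the same Lagrangian. This preserves selectivity, as $\sigma(A)\in A$. So the last two theorems yield the following.

\begin{corollary}\label{cor:realize}
For every selective $N$-palette $P$ with $0<\lambda(P)<1$, infinitely many $k$-graphs $F$ satisfy $\pi_j(F)=\lambda(P)$.
\end{corollary}

The final ingredient shows that selective palettes are plentiful.

\begin{theorem}\label{thm:lagrangians}
For every sufficiently large integer $N$, the Lagrangians of selective $N$-palettes are dense in $[N^{-N},1-1/N]$.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:palettes} gives the probabilistic lower bound and a finiteness property of selective palettes. Section~\ref{sec:regularity} proves the only regularity statement that we need. We prove Theorem~\ref{thm:condition} in Section~\ref{sec:condition} and Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. In Section~\ref{sec:lagrangians} we prove Theorem~\ref{thm:lagrangians} and deduce Theorem~\ref{thm:main}. The last section lists what remains open.

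\section{Palettes and Lagrangians}\label{sec:palettes}
For a tuple $z$ and a set $J$ of indices, let $z_J$ be the corresponding subtuple. An \emph{$\ell$-cylinder} in $V^v$ is a set of the form
\[
Z=\bigl\{z\in V^v: z_J\in Z_J\text{ for all }J\in\tbinom{[v]}\ell\bigr\},\qquad Z_J\subseteq V^J.
\]
Call an $n$-vertex $k$-graph $H$ \emph{$(d,\mu)$-dense} if every $j$-cylinder $Z\subseteq V(H)^k$ contains at least $d|Z|-\mu n^k$ tuples whose entries form an edge. In that case each induced subgraph on at least $\xi n$ vertices is $(d,\mu\xi^{-k})$-dense. We work with this notion, as the following result allows.

\begin{proposition}[{\cite[Proposition 2.5]{RRS1}}]
Replacing $(d,\mu,j)$-dense by $(d,\mu)$-dense in Definition~\ref{def:dense} does not change $\pi_j(F)$.
\end{proposition}

The lower bound is the usual random construction; compare~\cite[Theorem 1.8]{LWZ}.

\begin{lemma}\label{lem:lower}
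For every $N$-palette $P$, every $\mu>0$ and all large $n$, there is a $(\lambda(P),\mu)$-dense $k$-graph on $[n]$ that has a $P$-coloring.
\end{lemma}

\begin{proof}
Color the $(j+1)$-subsets of $[n]$ independently according to a maximizing vector, and take as edges the $k$-sets with an admissible pattern. The expected number of edge tuples in a $j$-cylinder $Z$ is at least $\lambda(P)|Z|-k^2n^{k-1}$. Recoloring one set changes this number by at most $k!\,n^{k-j-1}$. By the Azuma--Hoeffding inequality, the required bound fails for $Z$ with probability $\exp(-\Omega(n^{j+1}))$. There are only $\exp(O(n^j))$ cylinders.
\end{proof}

Later we will try to color a host by keeping a list of colors for each face and shrinking the lists for $h$ rounds. The following palette records the histories of the lists. Given $P=(C,T)$, the colors of $P^{(h)}$ are the \emph{chains} $\mathbf A=(A^0\supseteq\dots\supseteq A^h)$ of nonempty subsets of $C$. A tuple $(\mathbf A_1,\dots,\mathbf A_N)$ is admissible if
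\begin{equation}\label{eq:chain}
A_i^{s+1}\subseteq\bigl(T\cap(A_1^s\times\dots\times A_N^s)\bigr)_i\qquad\text{for all }i\in[N]\text{ and }0\le s<h.
\end{equation}
The next lemma has no error term, which is why we obtain exact densities. Its use of links is modeled on the rigidity argument of Pikhurko~\cite{Pi}; see also~\cite{KPSS}.

\begin{lemma}\label{lem:chains}
If $P$ is minimal and selective, then $\lambda(P^{(h)})\le\lambda(P)$ for some $h\ge1$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(P)$ and $q=|C|$. The \emph{link} $L(c)$ of a color $c$ is the set of pairs $(i,t)\in[N]\times C^{N-1}$ such that inserting $c$ into $t$ at position $i$ gives an admissible tuple. For a probability vector $y$ and a set $L$ of such pairs, put $y(L)=\sum_{(i,t)\in L}y_{t_1}\cdots y_{t_{N-1}}$. Then $y(L(c))=\partial p_T/\partial y_c$, which equals $N\lambda$ if $y$ is maximizing and $y_c>0$. The same applies to any palette.

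We first claim that there is $\delta>0$ such that
\begin{equation}\label{eq:links}
p_T(y)\ge\lambda-N\delta\quad\Longrightarrow\quad y(L(c)\cap L(c'))<N\lambda-N^2\delta\quad\text{for all }c\ne c'.
\end{equation}
Otherwise compactness gives a maximizing $y$ and $c\ne c'$ with $y(L(c)\cap L(c'))\ge N\lambda$. As $y$ is strictly positive, $L(c)=L(c')$. Then moving all the weight of $c'$ to $c$ leaves $p_T$ unchanged, contrary to minimality.

Let $h=Nq\lceil q/\delta\rceil$. Suppose that $\lambda'=\lambda(P^{(h)})>\lambda$, and let $x$ be a maximizing vector for $P^{(h)}$. A chain \emph{rests} at step $s$ if $A^s=A^{s+1}$, and \emph{moves} otherwise. By~\eqref{eq:chain} and selectivity,
\begin{equation}\label{eq:rest}
(\sigma(A_1^s),\dots,\sigma(A_N^s))\in T\quad\text{if $(\mathbf A_1,\dots,\mathbf A_N)$ is admissible and all $\mathbf A_i$ rest at $s$.}
\end{equation}
Split the steps into $\lceil q/\delta\rceil$ intervals of length $Nq$. Each chain moves fewer than $q$ times. Hence there is an interval $W$ such that the set $B$ of chains that move during $W$ has $x$-weight at most $\delta$. Put $g(\mathbf A)=\sigma(A^s)$, where $s$ is the first step of $W$ at which $\mathbf A$ rests, and let $y$ be the image of $x$ under $g$. By~\eqref{eq:rest}, $g$ maps admissible tuples avoiding $B$ into $T$. So $p_T(y)\ge\lambda-N\delta$.

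Let $\mathbf A$ have positive weight and rest at $s,s'\in W$, and put $c=\sigma(A^s)$ and $c'=\sigma(A^{s'})$. Chains outside $B$ are constant on $W$. By~\eqref{eq:rest}, $g$ therefore maps each element of $L(\mathbf A)$ that avoids $B$ into $L(c)\cap L(c')$. Thus
\[
y(L(c)\cap L(c'))\ge x(L(\mathbf A))-N^2\delta=N\lambda'-N^2\delta,
\]
and~\eqref{eq:links} forces $c=c'$. So $g(\mathbf A)=\sigma(A^s)$ for \emph{every} $s\in W$ at which $\mathbf A$ rests.

Any $N$ chains have a common resting step in $W$, since together they move fewer than $Nq$ times. By~\eqref{eq:rest}, $g$ now maps all admissible tuples of positive weight into $T$. This gives $\lambda'\le p_T(y)\le\lambda$, a contradiction.
\end{proof}

\section{The weak regularity method}\label{sec:regularity}
In this section, we find a large cylinder on which a given coloring behaves like an independent random one. The proof combines an energy increment in the style of Frieze and Kannan~\cite{FK}, the counting argument for linear hypergraphs (see~\cite{KNRS}), and Ramsey's theorem. We identify an increasing tuple with its set of entries.

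\begin{lemma}\label{lem:regularity}
Given $1\le\ell<s\le v$, a finite set $C$ and $\eps>0$, there is $\xi>0$ such that the following holds for large $n$. For every $\chi:\binom{[n]}s\to C$ there are a probability vector $x$ on $C$ and an $\ell$-cylinder $Z\subseteq[n]^v$ consisting of at least $\xi n^v$ tuples, all increasing, with this property. If $\mathcal M\subseteq\binom{[v]}s$, any two members of $\mathcal M$ share at most $\ell$ elements, and $z$ is uniform in $Z$, then the distribution of $(\chi(z_S))_{S\in\mathcal M}$ is within total variation distance $\eps$ of the product distribution $x^{\mathcal M}$.
\end{lemma}

\begin{proof}
After decreasing $\eps$, it is enough to estimate the probability of each single pattern $(c_S)_{S\in\mathcal M}$ to within $\eps$. Divide the probability vectors on $C$ into finitely many bins of $\ell_\infty$-diameter at most $2^{-v-1}\eps$. By Ramsey's theorem there is $K$ such that every coloring of $\binom{[K]}s$ by bins has a monochromatic $v$-set. Choose $\delta\ll\eps,1/K,1/|C|$. Take intervals $V_1<\dots<V_K$ in $[n]$ of size $\lfloor n/K\rfloor$, and let $z$ be uniform in their product.

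A \emph{system} $\mathcal B$ consists of a partition $\mathcal B_J$ of $\prod_{i\in J}V_i$ for each $J\in\binom{[K]}\ell$. Its \emph{size} is the largest number of parts in one of these partitions. For a larger set $A\subseteq[K]$, let $\mathcal B_A$ be the partition of $\prod_{i\in A}V_i$ generated by the $\mathcal B_J$ with $J\subseteq A$. Its parts are $\ell$-cylinders. For $S\in\binom{[K]}s$ and $c\in C$, let $f_{S,c}$ be the indicator of $\chi(z_S)=c$, and let $g_{S,c}=\E[f_{S,c}\mid\mathcal B_S]$.

The energy $\sum_{S,c}\E g_{S,c}^2$ lies in $[0,2^K]$. Start with the trivial system. While the current system, of size $M$ say, has a refinement of size at most $(2M)^{2^K}$ that raises the energy by more than $\delta^2$, pass to that refinement. We stop at a system $\mathcal B$ of size $M\le M_0(K,\delta)$.

Fix $A\in\binom{[K]}v$, a family $\mathcal M\subseteq\binom As$ with intersections of size at most $\ell$, and a pattern $(c_S)$. Write $f_S=f_{S,c_S}$ and $g_S=g_{S,c_S}$. We claim that
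\begin{equation}\label{eq:counting}
\E\Bigl|\,\E\Bigl[\prod_{S\in\mathcal M}f_S\Bigm|\mathcal B_A\Bigr]-\prod_{S\in\mathcal M}g_S\Bigr|\le2^v\delta.
\end{equation}
The left side equals $\E[\tau(\prod f_S-\prod g_S)]$ for a $\mathcal B_A$-measurable sign $\tau$. It telescopes into $|\mathcal M|$ terms $\E[(f_S-g_S)u]$, where $u$ is the product of $\tau$ and one of $f_{S'},g_{S'}$ for each $S'\ne S$. In such a term, fix the coordinates outside $S$. Then $u$ is determined by the parts containing $z_J$ for $J\in\binom A\ell$ and by the values $f_{S'}$ for $S'\ne S$. Each of these depends on at most $\ell$ coordinates in $S$. Hence $u$ is $\mathcal B'_S$-measurable for a refinement $\mathcal B'$ of size at most $(2M)^{2^K}$. Since $|u|\le1$, the stopping rule and Pythagoras' theorem give
\[
|\E[(f_S-g_S)u]|\le\|\E[f_S\mid\mathcal B'_S]-g_S\|_2\le\delta.
\]
Averaging over the fixed coordinates proves~\eqref{eq:counting}.

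By Markov's inequality and the choice of $\delta$, with probability greater than $1/2$ the absolute value in~\eqref{eq:counting} is at most $\eps/2$ for all choices of $A$, $\mathcal M$ and $(c_S)$. With probability at least $1/2$, for every $A\in\binom{[K]}v$ the part of $\mathcal B_A$ containing $z_A$ has measure at least $\xi'=2^{-K-1}M_0^{-2^v}$. Fix a point $z$ with both properties. Choose a $v$-set $A$ such that the vectors $(g_{S,c}(z))_{c\in C}$ with $S\in\binom As$ all lie in one bin, and let $x$ be one of them. Then $|\prod g_S(z)-\prod x_{c_S}|\le\eps/2$ for all $\mathcal M$ and $(c_S)$. So the part $Z$ of $\mathcal B_A$ containing $z_A$ is as required, with $\xi=\xi'(2K)^{-v}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:condition}}\label{sec:condition}
An $m$-set of vertices in an ordered $k$-graph $H$ \emph{carries} a $k$-graph $G$ on $[m]$ if the increasing bijection from $[m]$ to this set sends edges of $G$ to edges of $H$. The main step is the following lemma, in which $m$ does not depend on $\eps$.

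\begin{lemma}\label{lem:key}
Let $P$ be a minimal selective $N$-palette. There is $m\ge k$ such that for every $\eps>0$ there are $\gamma,\mu\in(0,1)$ with the following property. In every ordered $(\lambda(P)+\eps,\mu)$-dense $k$-graph with $n$ vertices, where $n$ is large,
\begin{enumerate}
\item[(a)] at least $\gamma\binom nm$ of the $m$-sets carry an $(m,P)$-obstruction;
\item[(b)] each sorted $k$-graph on $[m]$ is carried by at least $\gamma\binom nm$ of the $m$-sets.
\end{enumerate}
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:condition}]
Put $\lambda=\lambda(P)$ and take $m$ from Lemma~\ref{lem:key}. As $\lambda<1$, the lemma applies to large complete $k$-graphs, so obstructions exist. Lemma~\ref{lem:lower} and $(\clubsuit)$ give $\pi_j(F)\ge\lambda$.

Assume $(\spadesuit)$. Given $\eps>0$, take $\gamma$ and $\mu$ from Lemma~\ref{lem:key}. Let $\mathcal C$ be the set of all $k$-graphs on $[m]$, and choose
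\[
\gamma'=\frac{\gamma}{4|\mathcal C|},\qquad v\ge\max\{|V(F)|,\,2m^2/\gamma\},\qquad 0<\eps'<(\gamma')^{v^2}.
\]
Take $\xi$ from Lemma~\ref{lem:regularity} with $\ell=1$, $s=m$ and these $v,\mathcal C,\eps'$. Let $H$ be a $(\lambda+\eps,\mu\xi^k)$-dense $k$-graph on $[n]$, with $n$ large. We show that $H$ contains $F$.

Color each $m$-set by the ordered $k$-graph it induces. Lemma~\ref{lem:regularity} gives a probability vector $x$ on $\mathcal C$ and a cylinder $Z=V_1\times\dots\times V_v$, where $V_1<\dots<V_v$ and $|V_i|\ge\xi n$. Let $\mathcal D\subseteq\mathcal C$ be any one of the following: the $k$-graphs containing an obstruction, those containing the reverse of an obstruction, or those containing a given sorted $k$-graph. Here containment means inclusion of edge sets on $[m]$.

We claim that $x(\mathcal D)\ge\gamma/4$. Choose independent uniform subsets $U_i\subseteq V_i$ of size $\lceil\xi n\rceil$, and let $U$ be their union. Then $H[U]$ is $(\lambda+\eps,\mu)$-dense. By Lemma~\ref{lem:key}, applied to $H[U]$ or its reverse, at least a $\gamma$-fraction of the $m$-subsets of $U$ have their color in $\mathcal D$. The fraction that meet some $U_i$ twice is at most $m^2/v\le\gamma/2$. Averaging over the $U_i$, we find $S\in\binom{[v]}m$ such that $z_S$ has its color in $\mathcal D$ with probability at least $\gamma/2$, for $z$ uniform in $Z$. Taking $\mathcal M=\{S\}$ gives $x(\mathcal D)\ge\gamma/2-\eps'\ge\gamma/4$.

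Consequently there are obstructions $G,G'$ such that an $x$-random member of $\mathcal C$ contains any prescribed one of $G$, $\rev(G')$ and the sorted $k$-graphs with probability at least $\gamma'$. Apply $(\spadesuit)$ to $G$ and $G'$, and use the resulting order to identify $V(F)$ with an initial segment of $[v]$. Let $\mathcal M$ consist of the vertex sets of the subgraphs in $(\spadesuit)$, so that $|\mathcal M|\le v^2$. For $z$ uniform in $Z$, the map $i\mapsto z_i$ embeds all these subgraphs with probability at least $(\gamma')^{v^2}-\eps'>0$. Thus $H$ contains $F$, and $\pi_j(F)\le\lambda$.

Finally, let $j=k-2$ and assume $(\spadesuit')$. By~\cite[Theorem 1.4]{LSWZ}, $\pi_{k-2}(F)$ is the supremum of $|T'|/|C'|^k$ over the palettes $P'=(C',T')$ that color no ordering of $F$. If $|T'|/|C'|^k>\lambda$, then $\lambda(P')>\lambda$. Apply Lemma~\ref{lem:key} to the $P'$-colored $k$-graph of Lemma~\ref{lem:lower} and to its reverse. We see that $P'$ colors an obstruction and the reverse of an obstruction, so it colors some ordering of $F$. Hence $\pi_{k-2}(F)\le\lambda$.
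\end{proof}

The proof of the lemma is a robust form of the arc-consistency procedure of~\cite{FV,DP}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $P=(C,T)$, $q=|C|$ and $\lambda=\lambda(P)$, and take $h$ from Lemma~\ref{lem:chains}. Put
\[
m_0=0,\qquad m_{s+1}=m_s+q(k-j-1+Nm_s),\qquad m=m_h+j+1.
\]
Given $\eps$, take $\xi$ from Lemma~\ref{lem:regularity} with $(\ell,s,v)=(j,j+1,k)$, the colors of $P^{(h)}$, and error $\eps/2$. Let $\mu=\eps\xi/4$ and $\delta=\mu/(hq+1)$. Let $H$ be $(\lambda+\eps,\mu)$-dense on $[n]$.

For (b), take intervals $V_1<\dots<V_k$ of size $\lfloor n/k\rfloor$. Their product is a $j$-cylinder, so $H$ has density at least $\eps/2$ on it, as we may assume that $\xi$ is small in terms of $k$. Applying Jensen's inequality once in each class, as in~\cite{Er}, gives $\Omega(n^m)$ complete $k$-partite subgraphs with any prescribed class sizes summing to $m$, the $i$th class lying in $V_i$. This proves (b).

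For (a), we define lists $A^s(S)\subseteq C$ for all $(j+1)$-sets $S$ and $0\le s\le h$, starting from $A^0(S)=C$. An edge $e$ \emph{rejects} the pair $(e_i,c)$ at step $s$ if
\[
c\notin\bigl(T\cap(A^s(e_1)\times\dots\times A^s(e_N))\bigr)_i.
\]
Obtain $A^{s+1}(S)$ from $A^s(S)$ by deleting each $c$ such that at least $\delta n^{k-j-1}$ edges reject $(S,c)$ at step $s$. Call $S$ \emph{dead} if $A^h(S)=\emptyset$.

We first show that many sets are dead. Color each set that is not dead by its chain of lists, and each dead set by an arbitrary color of $P^{(h)}$. Let $Z$ be the cylinder given by Lemma~\ref{lem:regularity}. Taking $\mathcal M=\binom{[k]}{j+1}$ and using $\lambda(P^{(h)})\le\lambda$, we see that at most $(\lambda+\eps/2)|Z|$ members of $Z$ have an admissible pattern. At least $(\lambda+\eps)|Z|-\mu n^k$ members of $Z$ are edges, so at least $\mu n^k$ edges have an inadmissible pattern. By~\eqref{eq:chain}, such an edge has a dead face, or rejects at some step $s$ a pair $(S,c)$ with $c\in A^{s+1}(S)$. At most $hq\delta n^k$ edges are of the second kind. Hence at least $\delta n^k$ edges have a dead face, and at least $\delta n^{j+1}$ sets are dead.

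Call a subgraph $G\subseteq H$ with $S\subseteq V(G)$ an \emph{$s$-witness} for $S$ if it has a $k$-partition in which the vertices of $S$ lie in distinct classes, and every $P$-coloring of $G$ gives $S$ a color in $A^s(S)$. We claim that there are constants $\gamma_s\in(0,1]$ such that, for every $S$, at least $\gamma_sn^{m_s}$ sequences in $[n]^{m_s}$ list without repetition the set $V(G)\setminus S$ for an $s$-witness $G$.

For $s=0$, take the edgeless $k$-graph on $S$. To pass from $s$ to $s+1$, begin with the sequence of an $s$-witness for $S$. For each $c\in A^s(S)\setminus A^{s+1}(S)$, choose an edge $e^c$ rejecting $(S,c)$ at step $s$. Append the vertices of $e^c\setminus S$, followed by the sequences of $s$-witnesses for the $N$ faces of $e^c$. Finally, pad with arbitrary vertices to length $m_{s+1}$. This yields at least $\gamma_s(\delta\gamma_s^N)^qn^{m_{s+1}}$ sequences. All but $O(n^{m_{s+1}-1})$ of them have no repetition and avoid $S$.

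For such a sequence, let $G$ be the union of the chosen witnesses, edges and padding vertices. The $k$-partition of the first witness extends to each $e^c$. It then extends to each further witness after permuting that witness's classes, because the witness meets the rest of $G$ only in one face of an edge $e^c$. In any $P$-coloring of $G$, the set $S$ and all faces of each $e^c$ get colors from their lists at step $s$. Since $e^c$ rejects $(S,c)$, the color of $S$ is not $c$. So $G$ is an $(s+1)$-witness, and the claim follows.

An $h$-witness for a dead set is $k$-partite and has no $P$-coloring. Thus at least $\delta\gamma_hn^m/m!$ of the $m$-sets carry an $(m,P)$-obstruction.
\end{proof}

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:existence}
Property $(\spadesuit)$ asks for many different orderings of one $k$-graph. Following Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~\cite{KKLT}, we obtain them from the coordinates of a grid, and control all other orderings by the next theorem. The random placement on lines is the method of Ne\v set\v ril and R\"odl~\cite{NR}.

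\begin{theorem}[Fishburn and Graham~\cite{FG}]\label{thm:FG}
For all $m$ and $r$ there is $R$ such that, for every linear order on $[R]^r$, there are $m$-sets $J_1,\dots,J_r\subseteq[R]$ on whose product the order is lexicographic, after permuting the coordinates and reversing some of them.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
List the ordered pairs of $(m,P)$-obstructions as $(G_1,G_1'),\dots,(G_r,G_r')$. Take $R$ from Theorem~\ref{thm:FG} and put $W=[R]^r$. A \emph{piece} is a $k$-graph on $m$ points of $W$, no two of which agree in any coordinate, such that for each $i\in[r]$, ordering the points by their $i$th coordinate gives $G_i$, $\rev(G_i')$, or a sorted $k$-graph.

We claim that for every linear order $\prec$ on $W$, some piece has no $P$-coloring under $\prec$. Take $J_1,\dots,J_r$ from Theorem~\ref{thm:FG}, and let $i$ be the most significant coordinate. Let $B$ be $G_i$ if this coordinate is not reversed, and $\rev(G_i')$ if it is, viewed in both cases as a $k$-graph on $[m]$. Since $B$ is $k$-partite, some permutation $\tau$ of $[m]$ maps it to a sorted $k$-graph. Send each $u\in[m]$ to the point whose $i$th coordinate is the $u$th element of $J_i$, and whose $i'$th coordinate is the $\tau(u)$th element of $J_{i'}$ for all $i'\ne i$. The image of $B$ is a piece. Under $\prec$ it is order-isomorphic to $G_i$ or $G_i'$, which proves the claim.

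Let $M$ be the number of pieces. Take a large prime $p$ and an injection $\iota:W\to\mathbb Z_p$. The $p^2$ \emph{lines}
\[
\{(w,a+b\,\iota(w)):w\in W\},\qquad a,b\in\mathbb Z_p,
\]
are copies of $W$ in $W\times\mathbb Z_p$, and any two share at most one point. Form $F$ on $W\times\mathbb Z_p$ by placing an independent uniformly random piece on each line. Ordering $V(F)$ by the $i$th coordinate of $w$, with ties broken arbitrarily, verifies $(\spadesuit)$ for $(G_i,G_i')$.

By the claim, a fixed ordering of $V(F)$ has a $P$-coloring with probability at most $(1-1/M)^{p^2}$. For large $p$ we have $(p|W|)!\,(1-1/M)^{p^2}<1$, so some outcome satisfies $(\clubsuit)$. Every large prime gives such a $k$-graph.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lagrangians} and~\ref{thm:main}}\label{sec:lagrangians}
In this section palettes may have any arity. For a homogeneous polynomial $f$ of degree $r$ with nonnegative coefficients, let $\Lambda(f)$ be its maximum over nonnegative vectors of total weight $r$. For an $r$-palette $P=(C,T)$, put $\Lambda(P)=\Lambda(p_T)=r^r\lambda(P)$. We repeatedly use the following consequence of the AM--GM inequality. If the variables are split into groups and every monomial has degree $r_i$ in the $i$th group, then $\Lambda(f)$ is attained with total weight $r_i$ on the $i$th group.

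We first produce an interval of values, then move it down to $1$ with auxiliary variables, and finally enlarge it. According to~\cite{LL1}, a similar plan is used for families there and by Li, Liu and Mubayi. Here every step must also preserve selectivity, and our first lemma makes this possible.

\begin{lemma}\label{lem:merge}
Let $U$ be a finite linearly ordered set and let $T_1,\dots,T_t\subseteq U^r$ be min-closed. Then some selective $(2t-1)r$-palette $P$ satisfies $\Lambda(P)=\Lambda(p_{T_1}+\dots+p_{T_t})$.
\end{lemma}

\begin{proof}
Index the positions by $\mathbb Z_{2t-1}\times[r]$. The colors are the elements of $U$, which have \emph{level} $0$, and \emph{tags} $(z,\ell)$ of level $z$, for $z\in\mathbb Z_{2t-1}\setminus\{0\}$ and $\ell\in[r]$. Order the tags arbitrarily. For $a\in[t]$ and $u\in T_a$, admit the tuple \emph{of type $a$} whose entry at position $(z,\ell)$ is $u_\ell$ if $z+a=0$, and is the tag $(z+a,\ell)$ otherwise. These tuples are distinct, and each uses every tag once. So the polynomial of $P$ is $\sum_ap_{T_a}$ times the product of all tag variables, and $\Lambda(P)$ is as stated.

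Given a nonempty set $A$ of colors, at most one level $z_0$ occurring in $A$ is such that all levels in $A$ lie in $\{z_0,\dots,z_0+t-1\}$. If there is one, let $\sigma(A)$ be the least color of level $z_0$ in $A$. Otherwise choose $\sigma(A)\in A$ arbitrarily.

Let $R$ be a nonempty set of admissible tuples, and let $a$ be the least type in $R$. For the projection of $R$ to position $(z,\ell)$ we have $z_0=z+a$, and its colors of this level come exactly from the tuples of type $a$. Hence $\sigma$ returns the coordinatewise minimum of the tuples of type $a$ in $R$. This is admissible since $T_a$ is min-closed.
\end{proof}

Next we construct the interval. Playing a small gain against a penalty for concentrated weights is an idea of Frankl and R\"odl~\cite{FR}; see also~\cite{LP}. Our penalty comes from the circular $3$-graph of Frankl and F\"uredi~\cite{FF}, and our gain from a path that stores the digits of a real number.

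\begin{lemma}\label{lem:interval}
There are an integer $t$ and a nondegenerate interval $I\subset(0,\infty)$ with the following property. Let $U$ range over finite linearly ordered sets, and $T_1,\dots,T_t$ over min-closed subsets of $U^3$ with $\Lambda(p_{T_a})\le1$ for each $a$. Then the numbers $\Lambda(p_{T_1}+\dots+p_{T_t})$ are dense in $I$.
\end{lemma}

\begin{proof}
Fix $n\ge2$ and digits $c_2,\dots,c_n\in\{\frac1{100},\frac2{100},\dots,\frac{90}{100}\}$. Let $U$ consist of blocks
\[
Y_0<X_1<Y_1<\dots<X_n<Y_n,\qquad |X_i|=2,\quad|Y_i|=3.
\]
Put $X=\bigcup X_i$ and $Y=\bigcup Y_i$. Write $X_i^\ell$ for the singleton consisting of the $\ell$th element of $X_i$, put $X^\ell=\bigcup_iX_i^\ell$, and define $Y^\ell$ likewise. We take the following $t=7060$ relations:
\begin{itemize}
\item $1200$ copies of the set of increasing triples in $X\times Y\times X$;
\item $1200$ copies of the set of increasing triples in $Y\times X\times Y$;
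\item $1200$ copies of $X^1\times X^2\times Y$ and $2700$ copies of $Y^1\times Y^2\times Y^3$;
\item $40$ copies of $X_1^1\times X_1^2\times(U\setminus X_1)$;
\item for each $\ell\in[360]$ and each parity, the union of the sets $X_i^1\times X_i^2\times X_{i-1}$ over all $i\ge2$ of that parity with $400c_i\ge\ell$.
\end{itemize}
Each of them is min-closed.

Consider a probability vector on $U$. Let $x_i,y_i,a,b$ be the weights of $X_i,Y_i,X,Y$, so that $a+b=1$. The polynomials of the first two relations are
\[
Q_1=\sum_{i\le s<i'}x_iy_sx_{i'}\le\frac{a^2b}4\le\frac1{27},\qquad
Q_2=\sum_{s<i\le s'}y_sx_iy_{s'}\le\frac{ab^2}4\le\frac1{27}.
\]
Every other relation lies in a product of three disjoint sets. Thus all $t$ relations have $\Lambda\le1$. For given block weights, the sum of their polynomials is largest when the weight is spread evenly in each block. It then equals $100\Phi$, where
\[
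\Phi=12(Q_1+Q_2)+3a^2b+b^3+\tfrac1{10}x_1^2(1-x_1)+\sum_{i=2}^nc_ix_{i-1}x_i^2.
\]
So it suffices to show that the values $\max\Phi$ are dense in an interval.

Put $d_i=\sum_{s<i}x_s-\sum_{s>i}x_s$ and $d_i'=\sum_{s<i}y_s-\sum_{s\ge i}y_s$. Then
\[
3\sum_ix_id_i^2=a^3-\sum_ix_i^3,\qquad \sum_ix_id_id_i'=2Q_1,\qquad \sum_ix_i(d_i')^2=ab^2-4Q_2.
\]
The first identity follows by telescoping $(d_i+x_i)^3-(d_i-x_i)^3$. The second holds because $\sum_{i>s}x_id_i=-\sum_{i\le s}x_id_i=(\sum_{i\le s}x_i)(\sum_{i>s}x_i)$. The third follows from $(d_i')^2=b^2-4(\sum_{s<i}y_s)(\sum_{s\ge i}y_s)$. Together they give
\begin{equation}\label{eq:Phi}
\Phi=1-3\sum_ix_i(d_i-d_i')^2+\Gamma,\qquad
\Gamma=\tfrac1{10}x_1^2(1-x_1)+\sum_{i=2}^nc_ix_{i-1}x_i^2-\sum_{i=1}^nx_i^3.
\end{equation}

Let $\phi_c(w)=1-4c^3/(27w^2)$. For $0<c\le0.9$ and $w\in[0.8,1]$, we have $\phi_c(w)\in[0.8,1]$, $2c/(3w)\le3/4$, and $0<\phi_c'(w)=(2c/(3w))^3<1/2$. Define $w_n=1$ and $w_{i-1}=\phi_{c_i}(w_i)$. For $u\ge0$,
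\[
\max_{z\ge0}\,(cuz^2-wz^3)=\frac{4c^3}{27w^2}u^3,\qquad\text{attained at }z=\frac{2c}{3w}u.
\]
Maximizing over $x_n,x_{n-1},\dots,x_1$ in turn, we obtain
\[
\Gamma\le\tfrac1{10}x_1^2-(w_1+\tfrac1{10})x_1^3\le\frac2{135(10w_1+1)^2},
\]
with equality for $x_1=2/(30w_1+3)$ and $x_i=2c_ix_{i-1}/(3w_i)$. For this choice $a\le4x_1<1/2$. Now put $y_s=(x_s+x_{s+1})/2$ for $0\le s\le n$, where $x_0$ and $x_{n+1}$ stand for $1-2a$. Then $b=1-a$ and $d_i'=d_i$ for all $i$. By~\eqref{eq:Phi},
\begin{equation}\label{eq:maxPhi}
\max\Phi=1+\frac2{135(10w_1+1)^2}.
\end{equation}

It remains to see that the possible values of $w_1$ are dense in $J=[0.9,0.95]$. Let $w\in J$. As $w'$ runs through $J$, the number $c=(\frac{27}4(1-w)(w')^2)^{1/3}$ runs through a subinterval of $[0.6,0.9]$ whose endpoints have ratio $(19/18)^{2/3}>1.03$. This subinterval contains a digit. So $w=\phi_c(w')$ for a digit $c$ and some $w'\in J$. Iterating, we get $w=\phi_{c_2}\circ\dots\circ\phi_{c_n}(w'')$ with $w''\in J$. For these digits $|w-w_1|\le2^{1-n}$. In view of~\eqref{eq:maxPhi}, the lemma follows.
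\end{proof}

The third lemma lets us multiply the sum of the $p_{T_a}$ by a small constant.

\begin{lemma}\label{lem:scale}
For every $t\ge1$ and every dyadic rational $\rho>0$, there are homogeneous polynomials $h_1,\dots,h_t$ of a common degree, with nonnegative integer coefficients, such that
\[
\Lambda\Bigl(\sum_a\alpha_ah_a\Bigr)=\max\Bigl\{\alpha_1,\dots,\alpha_t,\ \rho\sum_a\alpha_a\Bigr\}\qquad\text{for all }\alpha_1,\dots,\alpha_t\ge0.
\]
\end{lemma}

\begin{proof}
For $u\in\mathbb R_{\ge0}^4$ of total weight $2$, put
\[
M_1=u_1u_2+u_3u_4,\qquad M_2=u_1u_3+u_2u_4,\qquad M_3=u_1u_4+u_2u_3.
\]
Then $M_2+M_3=(u_1+u_2)(u_3+u_4)\le1$, and likewise for the other pairs. The polytope in $\mathbb R^3_{\ge0}$ defined by these three inequalities has as vertices the origin, the unit vectors and $(\frac12,\frac12,\frac12)$. All but the origin are values of $(M_1,M_2,M_3)$.

Take $L$ disjoint groups $u^1,\dots,u^L$ of four variables, and put $M_w=\prod_\ell M_{w_\ell}(u^\ell)$ for a word $w\in[3]^L$. A \emph{subcube} of dimension $D$ is a subset of $[3]^L$ obtained by fixing $L-D$ coordinates. By multilinearity, for any $\beta_w\ge0$,
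\begin{equation}\label{eq:subcube}
\Lambda\Bigl(\sum_w\beta_wM_w\Bigr)=\max_{B\text{ a subcube}}\ 2^{-\dim B}\sum_{w\in B}\beta_w.
\end{equation}

Let $L$ be large. We choose sets $W_1,\dots,W_t$ of $\rho2^L$ words each, one word at a time. Each word is uniform among those at Hamming distance more than $\sqrt L$ from all earlier words. At most $t\rho2^L(3L)^{\sqrt L}\le3^L/4$ words are excluded at any time. So, given the past, a word lands in a fixed subcube $B$ of dimension $D$ with probability at most $\frac43\,3^{D-L}$. If $\sqrt L<D<L$, then $|W_a\cap B|$ is dominated by a binomial variable with mean
\[
\tfrac43\rho2^D(2/3)^{L-D}\le\tfrac89\rho2^D.
\]
By Chernoff's bound, it exceeds $\rho2^D$ with probability $\exp(-\Omega(2^{\sqrt L}))$. There are only $4^L$ subcubes. Hence we can fix the sets so that $|W_a\cap B|\le\rho2^{\dim B}$ for all $a$ whenever $\dim B>\sqrt L$, with equality for the whole cube. A subcube of dimension at most $\sqrt L$ contains at most one chosen word. By~\eqref{eq:subcube}, the polynomials $h_a=\sum_{w\in W_a}M_w$ are as required.
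\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangians}]
Take $t$ and $I$ from Lemma~\ref{lem:interval}. Choose a dyadic $\rho$ and $\eta>0$ with $[1,1+2\eta]\subseteq\rho I$, and take $h_1,\dots,h_t$ from Lemma~\ref{lem:scale}, in new variables. For relations $T_a$ as in Lemma~\ref{lem:interval}, maximizing first over the new variables gives
\[
\Lambda\Bigl(\sum_ah_ap_{T_a}\Bigr)=\max\Bigl\{\max_a\Lambda(p_{T_a}),\ \rho\Lambda\Bigl(\sum_ap_{T_a}\Bigr)\Bigr\}.
\]
Since $\Lambda(p_{T_a})\le1$, these values are dense in $[1,1+\eta]$. Extend the order of $U$ to the new variables. A monomial of $h_a$ times $p_{T_a}$ is the polynomial of a min-closed relation $\{u\}\times T_a$, where the tuple $u$ lists the variables of the monomial. The number and arity of these relations do not depend on the $T_a$. By Lemma~\ref{lem:merge}, there is a fixed $N_1$ such that the values $\Lambda(P)$ of selective $N_1$-palettes are dense in $[1,1+\eta]$.

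Let $\mathcal L_N$ be the closure of the set of Lagrangians of selective $N$-palettes. If $(C,T)$ and $(C',T')$ are selective and $C\cap C'=\emptyset$, then $(C\cup C',T\times T')$ is selective, and the values of $\Lambda$ multiply. The $1$-palette with one color and one tuple has $\Lambda=1$. Therefore
\[
\mathcal L_N\supseteq\bigl[N^{-N},(1+\eta)^{\lfloor N/N_1\rfloor}N^{-N}\bigr]\supseteq\bigl[N^{-N},(N-1)^{-(N-1)}\bigr]
\]
for all $N$ greater than some $N_2$, as $N^N/(N-1)^{N-1}\le eN$. Also, replacing $T$ by $T\times C$ preserves selectivity and $\lambda$, so $\mathcal L_{N-1}\subseteq\mathcal L_N$. By induction, $[N^{-N},c]\subseteq\mathcal L_N$ for all $N>N_2$, where $c=N_2^{-N_2}$.

We need one more operation. Given a selective $N$-palette $P$ and $1\le s<N$, add a new color $0$. Admit, in addition, all tuples that contain $0$ but not in their first $s$ positions. The result is selective: put $\sigma(A)=0$ whenever $0\in A$. Giving the new color weight $1-z$, we see that its Lagrangian is $f_s(\lambda(P))$, where
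\[
f_s(\lambda)=\max_{0\le z\le1}\bigl(z^s-(1-\lambda)z^N\bigr).
\]
Thus the continuous function $f_s$ maps $\mathcal L_N$ into itself.

Let $N$ be large, and let $b\ge c$ be the largest number with $[N^{-N},b]\subseteq\mathcal L_N$. Suppose that $b<1-1/N$. Let $s\ge1$ be the largest integer less than $N(1-b)$, and put $u=N-s$. Then $u>cN$ and $b\ge(u-1)/N$. The function $z^s-(1-b)z^N$ has value $b$ and negative derivative at $z=1$, so $f_s(b)>b$. On the other hand, Bernoulli's inequality gives
\[
f_s(0)=\frac uN\Bigl(1+\frac us\Bigr)^{-s/u}\le\frac uN(1+u)^{-1/u}=\frac{u-\log u+o(1)}N\le\frac{u-2}N.
\]
Hence $f_s(N^{-N})\le f_s(0)+N^{-N}\le b$. By the intermediate value theorem $[b,f_s(b)]\subseteq\mathcal L_N$, which contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we apply Corollary~\ref{cor:realize}. For (i), use the palette with the single tuple $(1,\dots,N)$. Part (iii) follows from Theorem~\ref{thm:lagrangians}, since $N\ge k$.

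For (ii), append the same $N-3$ distinct new colors to each of
\[
(1,2,3),\qquad(1,2,4),\qquad(1,2,5),\qquad(3,4,5).
\]
The four tuples increase coordinatewise, so the palette $P$ is min-closed. Its Lagrangian is governed by that of the $3$-graph $F_{3,2}$, which appears in~\cite{BT}. By the AM--GM inequality,
\[
\Lambda(P)=\max_{0\le z\le1}\Bigl(\frac{27}4z(1-z)^2+z^3\Bigr).
\]
The maximum is attained at the root $z=(18-3\sqrt5)/31$ of $31z^2-36z+9$, where it equals $\frac92z(1-z)=\theta$.
\end{proof}

\section{Concluding Remarks}
The endpoint $1-1/N$ in Theorem~\ref{thm:lagrangians} is best possible. Indeed, a selective palette $(C,T)$ with Lagrangian below $1$ has no constant tuple. So for every nonempty $A\subseteq C$, some $c\in A$ is missing from some position $i(c)$ of $T\cap A^N$. Removing such colors one at a time orders $C$ so that no admissible tuple has its least color $c$ in position $i(c)$. By symmetry, a tuple of independent, identically distributed colors has its least color in that position with probability at least $1/N$. The following question therefore needs other palettes.

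\begin{problem}
For large $k$, are the values $\pi_j(F)$ of single $k$-graphs also dense in $[1-1/N,1]$?
\end{problem}

The constant $k_0$ given by our proof is very large, and we do not decide Problem~\ref{prob:jump} for small $k$. In particular, the original question of Garbe, Kr\'al' and Lamaison for $k=3$ is not settled here. Theorem~\ref{thm:main}(ii) shows that a gap after $k^{-k}$ must end no later than $\theta k^{-k}$.

\begin{problem}
Is there a $3$-graph $F$ with $1/27<\pi_1(F)<(63+5\sqrt5)/1922$?
\end{problem}

\end{document}
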